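# Simpler Proofs for Connectivity in the Bounded-Space Dynamic Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aryanfard, Henzinger, Kuszmaul, Nogler, and Vassilevska Williams recently studied dynamic $s$–$t$ connectivity for algorithms that may reread the current graph but have only $S$ words of writable memory. We give short, self-contained proofs of their upper-bound theorem and their main lower bound:

- With adjacency lists, insertions take worst-case time $\widetilde O(n^2/S^2)$ and amortized time $\widetilde O(n/S)$. We also recover their bounds for early insertions and for adjacency matrices.
- With deletions, an update needs $\widetilde\Omega(n/S)$ list probes or $\widetilde\Omega(n^2/S)$ matrix probes, amortized, even if the graph is always a disjoint union of paths.

Our amortized algorithm decides by a coin toss which vertices to remember. Its analysis rests on one count of spanning forests and one use of the Dirichlet principle. The lower bound follows from a single counting lemma.

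## 1 Introduction

The time needed to decide whether two vertices of an undirected graph are connected depends on the available memory. On a graph with $n$ vertices and $m$ edges, breadth-first search takes linear time with $O(n)$ words, while a random walk takes time $O(mn)$ with $O(1)$ words [AKL+79]. Broder et al. [BKRU94] interpolated between the two by storing connectivity information for only a few *landmark* vertices. After further work by Barnes and Feige [BF96], Feige [Fei97] reached time $\widetilde O(mn/S)$ with $S$ words. Throughout, $\widetilde O$ and $\widetilde\Omega$ hide powers of $\log n$.

Aryanfard et al. [AHK+26] carried this question over to changing graphs. Their main algorithm answers after each of $m$ insertions in total time $\widetilde O(mn/S)$, and their main lower bound shows that no algorithm supporting deletions can be substantially faster. To our knowledge, theirs are the only proofs of these results. We show that much of the machinery in both can be removed.

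### 1.1 The Dynamic Oracle Model

We use the model of [AHK+26]. A simple graph on $[n]$ starts with no edges, and two vertices $s,t$ are fixed. Let $G_i$ be the graph after $i$ updates. On receiving update $i$, the algorithm may probe $G_{i-1}$ and must say whether $s$ and $t$ are connected in $G_i$.

In the *list model*, a probe returns the degree of a vertex or its $j$th neighbor, with lists ordered arbitrarily. In the *matrix model*, a probe tests one pair for adjacency. A row scan answers a list probe with at most $n$ matrix probes.

Space counts all writable memory, in words of $\Theta(\log n)$ bits. Probes, word operations, and uniform random choices from polynomial ranges take unit time.

### 1.2 Our Results

We first reprove all three parts of the upper-bound theorem of [AHK+26].

**Theorem 1 (Upper bounds).** *Fix a constant $c>0$ and integers $n\ge2$ and $1\le S\le n$. For insertions only, there are randomized algorithms with the following guarantees for every $i$.*

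*(a) Update $i$ uses space $\widetilde O(S+\min\{n,i\}/S)$. It takes time $\widetilde O(\min\{n^2/S^2,\,1+i/S\})$ in the list model and $\widetilde O(n(1+\min\{n,i\}/S))$ in the matrix model.*

*(b) The space is $\widetilde O(S)$, and update $i$ takes time $\widetilde O(1+\min\{n,i\}^2/S^2)$ in the list model.*

*(c) The space is $\widetilde O(S)$. The first $i$ updates take total time $\widetilde O(i(1+\min\{n,i\}/S))$ in the list model, and $n$ times this in the matrix model.*

*These bounds hold on every execution. On every update sequence, all answers are correct with probability at least $1-n^{-c}$.*

Our algorithm for (c) also meets the worst-case bound in (b). Since correct answers are determined by the graph, the theorem extends as usual to adversaries that see only the answers.

Next, we reprove their fully dynamic lower bound, with explicit constants.

**Theorem 2 (Fully dynamic amortized lower bound).** *Let $1\le B\le n/64$. Consider a randomized fully dynamic algorithm with $B$ bits of memory that makes at most $|\sigma|T$ probes in expectation on every update sequence $\sigma$. Suppose that $BT\le2^{-22}n^2$ in the matrix model, or $BT\le2^{-22}n$ in the list model. Then, on some sequence of between $n/2$ and $n$ updates, all its answers are correct with probability at most $1/2$. Throughout this sequence, the graph is a disjoint union of paths.*

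**Scope.** We do not treat the other lower bounds of [AHK+26] or their algorithm for forests. Our proofs use no result of that paper. They do use several of its ideas, which Appendix A lists.

### 1.3 Technical Overview

**Upper bounds.** We keep a union–find structure on $\widetilde O(S)$ landmarks. With random landmarks, an insertion $uv$ can be processed in time about $(n/S)^2$ by locating a landmark from each endpoint. To do better on average, we try random walks of length $T=1,2,4,\dots$, which may also stop at the other endpoint. When these fail, we may *promote* $u$ and $v$ to landmarks.

In [AHK+26], promotion is triggered by the return statistics of a batch of randomly killed walks. We instead promote with probability proportional to $T$. Bounding the number of new landmarks and bounding the time then become the same task: counting the insertions that fail at length $T$.

Suppose that $u$ and $v$ are already connected, and consider their effective resistance.

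- Few insertions have large resistance, because each multiplies the number of spanning forests, which is at most a binomial coefficient (Lemma 8). This replaces two arguments in [AHK+26], one through Cayley's formula and one through girth and ball growing.
- If the resistance is small but the walks tend to fail, a promotion raises a bounded potential by a large amount (Lemma 9). There are thus few such promotions, and hence few such failures.

No hitting-time bound for simple random walks is needed. As all errors are one-sided, we also need no concentration inequalities.

**Lower bound.** The instance of [AHK+26] asks for random prefix parities of one hidden string, and its analysis uses colored intervals, random checkpoints, and two encoding arguments. We split the string into $8B$ disjoint pieces and repeatedly ask for the parities of all of them. These do not fit in memory, so the algorithm must keep searching the graph for them.

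## 2 Preliminaries

Write $d(x)$ for the degree of $x$, and $H_k=\sum_{j\le k}1/j$. A *spanning forest* consists of one spanning tree of each component. We write $R_G$ for effective resistance, with unit conductances unless stated otherwise. Our only external tools are the following textbook facts; see [LyP16, Chapters 2 and 4] and [LeP17, Chapter 1].

**Fact 3.** *Let $u\ne v$ be connected vertices of $G$.*

*(a) (Dirichlet) Every real function $f$ satisfies $\sum_{xy\in E(G)}(f(x)-f(y))^2\ge(f(u)-f(v))^2/R_G(u,v)$.*

*(b) (Rayleigh) For any conductances, deleting edges cannot lower an effective resistance.*

*(c) (Kirchhoff) Adding the edge $uv$ multiplies the number of spanning forests by $1+R_G(u,v)$.*

*(d) In a finite network, possibly with loops, let $Z$ be a set reachable from $y\notin Z$. The expected number of visits to $y$ by the network's random walk from $y$ before it hits $Z$ is $R(y,Z)$ times the total conductance at $y$.*

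*(e) An irreducible symmetric Markov chain on $N$ states has mean return time $N$ at every state.*

**Metropolis walks.** Given an integer $r$, call $x$ *heavy* if $d(x)\ge r$, and put $\delta(x)=\min\{d(x),r\}$. The *Metropolis walk* halts at heavy and isolated vertices. At any other vertex $x$, it draws a uniform neighbor $y$, moves there with probability $\min\{1,d(x)/\delta(y)\}$, and otherwise stays at $x$.

Until it halts, this is the walk in the network where each edge $xy$ has resistance $\max\{\delta(x),\delta(y)\}$ and loops bring the total conductance at each non-heavy vertex to $1$.

## 3 Fully Dynamic Amortized Lower Bound

### 3.1 Construction

Put $K=8B$, $\ell=\lfloor n/(8K)\rfloor\ge1$, and $m=K\ell$, so that $n/16\le m\le n/8$. There are $m$ *items* $i\in[m]$ and $m$ *slots* $(j,h)\in[K]\times[\ell]$. Choose a uniform bijection $\pi$ from slots to items and an independent fair bit $z_e$ for every slot $e$.

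Besides $s$ and $t$, we use vertices $w_i^b$ and $p_{j,h}^b$ for $i\in[m]$, $j\in[K]$, $0\le h\le\ell$, and $b\in\{0,1\}$. These are at most $6m+2\le n$ vertices in all. For each slot $e=(j,h)$ and each $b$, insert the two edges of the path
$$p_{j,h-1}^b,\quad w_{\pi(e)}^b,\quad p_{j,h}^{b\oplus z_e}.$$
For each $j$, this produces two disjoint paths. The endpoints $p_{j,0}^0$ and $p_{j,\ell}^0$ lie on the same one exactly when $y_j:=\bigoplus_{h}z_{(j,h)}$ is zero.

After these $4m$ insertions come $\ell$ identical *rounds*. In a round, for $j=1,\dots,K$, we insert $sp_{j,0}^0$ and $tp_{j,\ell}^0$ and then delete both. The sequence has length $8m$, and the graph is always a disjoint union of paths. The correct answers in any one round determine $y=(y_1,\dots,y_K)$.

A *test* $(e,i)$ returns $z_e$ if $\pi(e)=i$, in which case it is a *hit*, and returns $\bot$ otherwise. During a round, a matrix probe of $p_{j,h}^b$ and $w_i^{b'}$ can be answered by testing $i$ against the at most two slots $(j,h)$ and $(j,h+1)$. The answers to all other probes are independent of $(\pi,z)$.

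### 3.2 Proof of the Lower Bound

**Lemma 4.** *A deterministic procedure making at most $m^2/24$ tests outputs $y$ with probability at most $2^{1-K/2}$.*

*Proof.* We may assume that no test is repeated. Put $Q=\lfloor m^2/24\rfloor$ and $\mu=m/2$.

The run up to the $\mu$th hit is determined by the positions of the first $\mu$ hits among the tests and by the bits they return. There are at most $\binom Q\mu2^\mu$ such runs. Each prescribes $\pi$ and $z$ on $\mu$ distinct slots, so its probability is at most $2^{-\mu}/(m(m-1)\cdots(m-\mu+1))\le(2\mu)^{-\mu}$. Hence $\mu$ hits occur with probability at most
$$\binom Q\mu\mu^{-\mu}\le(eQ/\mu^2)^\mu\le(e/6)^\mu\le2^{-K/2}.$$

Now condition on $\pi$ and on a complete run with fewer than $\mu$ hits. The bits of the slots that were not hit remain independent and fair. Fewer than $\mu/\ell=K/2$ indices $j$ have all their slots hit, and the other parities $y_j$ are independent fair bits. The output is therefore correct with conditional probability at most $2^{-K/2}$. ∎

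*Proof of Theorem 2.* By simulating sorted lists with row scans, it suffices to treat the matrix model. The expected total number of probes is at most $8mT$. Fix a round in which it is at most $8mT/\ell=64BT$. Simulating this round takes at most $128BT\le m^2/128$ tests in expectation, so it takes more than $m^2/24$ tests with probability at most $1/4$.

Fix the random words read during this round. They are independent of $(\pi,z)$ and of the memory at its start. Each of the $2^B$ possible memory contents now defines a deterministic procedure: simulate the round from that content, and give up rather than exceed $m^2/24$ tests. By Lemma 4, the probability that any of these procedures outputs $y$ is at most $2^{B+1-K/2}\le1/4$.

So the algorithm answers the whole round correctly with probability at most $1/4+1/4$. The same bound then holds for some fixed $(\pi,z)$. ∎

## 4 Upper Bounds for Incremental Algorithms

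Fix the insertions and the list orders; in the matrix model, take the lists to be sorted. For $k$ a power of two, *phase $k$* consists of the updates $i$ with $k/2<i\le k$. There are $O(\log n)$ phases. During phase $k$, put
$$L=\lceil100\ln(2n)\rceil,\qquad \rho=\lceil\min\{n,k\}/S\rceil,\qquad r=L\rho,\qquad q=L\lceil k/S\rceil.$$
While discussing update $i$, we take all degrees, components, and walks in $G_{i-1}$.

**Constant probability suffices.** Suppose that an algorithm never reports a false connection and that, with probability at least $1/2$, it answers everything correctly within explicit time and space budgets. Run $\lceil c\log_2n\rceil$ independent copies, and discard a copy when it is about to exceed a budget. Report a connection if any remaining copy does. This always respects the budgets up to a logarithmic factor, and it errs with probability at most $n^{-c}$. We therefore analyze a single copy.

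**Landmarks.** We store a set $A$ of landmarks, initially $\{s,t\}$, with a union–find structure on $A$. This takes $O(|A|)$ words and $O(\log n)$ worst-case time per operation or membership test. We report a connection when $s$ and $t$ share a class.

A subroutine $\texttt{Locate}(x)$ returns either a landmark in the component of $x$ or $\mathsf{None}$. It *errs* if it returns $\mathsf{None}$ although such a landmark exists. An insertion $uv$ can be processed in two ways, each of which begins by computing $a=\texttt{Locate}(u)$ and $b=\texttt{Locate}(v)$:

- $\texttt{Basic}(u,v)$ unites $a$ and $b$ if both are landmarks.
- $\texttt{Mark}(u,v)$ adds $u$ and $v$ to $A$, and unites them with each other and with those of $a,b$ that are landmarks.

Only landmarks connected in $G_i$ are ever united, so no false connection is reported. If $\texttt{Locate}$ never errs, then by induction two landmarks share a class exactly when they are connected. Indeed, the insertion affects only the components of $u$ and $v$, whose landmarks, if any, form the classes of $a$ and $b$.

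**Sampling.** Update $i$ is *sampled*, independently of all others, with probability $\min\{1,S/i\}$. If one of its endpoints is isolated, we use probability $\min\{1,S/\min\{n,i\}\}$ instead. Sampled updates call $\texttt{Mark}$. In parts (a) and (b), all other updates call $\texttt{Basic}$. A vertex is *sampled* if it is an endpoint of an earlier sampled update, so sampled vertices are landmarks.

**Lemma 5.** *With probability at least $9/10$, at most $SL$ updates are sampled and the following hold for every update $i$ and vertex $x$.*

*(i) If a breadth-first search (BFS) from $x$ discovers at least $r$ vertices, one of the first $r$ is sampled.*

*(ii) If it examines at least $q$ list entries, one of the first $q$ is a sampled edge.*

*(iii) With probability at least $3/4$, the Metropolis walk from $x$ visits fewer than $r$ distinct vertices or has a sampled vertex among its first $r$ distinct vertices.*

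*Proof.* At most $n$ updates have an isolated endpoint. So the expected number of sampled updates is at most $SH_{n^2}+S\le SL/20$, and it exceeds $SL$ with probability at most $1/20$.

Take any fixed set of $r$ non-isolated vertices. The first edges inserted at these vertices account for at least $r/2$ earlier updates, each sampled with probability at least $1/\rho$. The set thus has no sampled vertex with probability at most $e^{-L/2}$. Likewise, $q$ list entries represent at least $q/2$ edges, each sampled with probability at least $1/\lceil k/S\rceil$. So, for given $i$ and $x$, each of (i) and (ii) fails with probability at most $e^{-L/2}$.

The walk in (iii) is independent of the sample, so its failure probability, averaged over the sample, is at most $e^{-L/2}$. By Markov's inequality, (iii) fails with probability at most $4e^{-L/2}$. A union bound over the at most $n^3$ pairs $(i,x)$ completes the proof. ∎

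From now on, fix a sample satisfying Lemma 5.

### 4.1 Proof of Theorem 1(a)

Let $\texttt{Locate}(x)$ run a BFS from $x$ until it discovers a landmark or exhausts the component. It never errs.

By Lemma 5(i), it discovers at most $r$ vertices, and so examines at most $r^2$ list entries. By Lemma 5(ii), it also examines at most $q$ entries. In the matrix model, it scans at most $r$ rows. An update therefore takes time $\widetilde O(\min\{r^2,q\})$ with lists and $\widetilde O(rn)$ with a matrix, in space $\widetilde O(S+r)$. Since $k<2i$ and $S\le n$, these are the claimed bounds. ∎

### 4.2 Proof of Theorem 1(b)

We replace the BFS by the following procedure.

> $\texttt{Locate}(x)$
> 1. If $x\in A$, return $x$. If $x$ is isolated, return $\mathsf{None}$.
> 2. Perform $L$ *trials*. A trial runs the Metropolis walk from $x$ until it has made $40r^2$ steps or $40r$ returns to $x$, where staying at $x$ counts as a return.
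>    - On reaching a landmark, return it.
>    - On reaching a heavy vertex, return a landmark among its first $r$ neighbors, or $\mathsf{None}$ if there is none.
> 3. Return $\mathsf{None}$.

This always takes time $\widetilde O(r^2)$ and $O(1)$ extra words. Part (b) thus follows from the next lemma by a union bound over at most $n^2$ calls.

**Lemma 6.** *Let $A$ contain the sampled vertices, and let $C$ be the component of $x$. If $C$ contains a landmark, $\texttt{Locate}(x)$ errs with probability at most $(3/4)^L$. Otherwise, it returns $\mathsf{None}$ in expected time $\widetilde O(r|C|)$.*

*Proof.* By Lemma 5(i), every heavy vertex is a landmark or has one among its first $r$ neighbors. Hence, if $C$ has no landmark, it has no heavy vertex. Unless $x$ is isolated, the walk is then symmetric and irreducible on $C$. By Fact 3(e), a trial lasts at most $40r|C|$ steps in expectation.

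Now suppose that $C$ has a landmark. Let $Z$ consist of the landmarks and the heavy vertices, so that a trial reaching $Z$ succeeds. We claim that the walk from any $y\in C\setminus Z$ visits $y$ at most $10r$ times in expectation before hitting $Z$.

Let $y=y_0,\dots,y_\ell$ be a shortest path from $y$ to $Z$. The ball of radius $\ell-1$ around $y$ has no landmark, so it has fewer than $r$ vertices by Lemma 5(i). It contains all neighbors of $y_0,\dots,y_{\ell-2}$, and no vertex has more than three neighbors on a shortest path. Thus $\sum_{j=0}^{\ell}\delta(y_j)\le3r+2r$. The path has resistance $\sum_{j<\ell}\max\{\delta(y_j),\delta(y_{j+1})\}\le10r$, and the claim follows from Fact 3(b) and (d).

A trial fails only if, before hitting $Z$, the walk does one of the following:

- it returns to $x$ at least $40r$ times;
- it spends at least $40r^2$ steps at its first $r$ distinct vertices;
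- it visits $r$ distinct vertices.

Apply the claim at the first visit to each vertex. The expected counts in the first two events are then at most $10r$ and $10r^2$, so each of these events has probability at most $1/4$. So does the third, by Lemma 5(iii). A trial therefore succeeds with probability at least $1/4$. ∎

### 4.3 Proof of Theorem 1(c)

It suffices to treat the list model. We keep $\texttt{Locate}$ from Section 4.2, but unsampled updates now call $\texttt{Search}$ instead of $\texttt{Basic}$. Such updates occur only in phases $k>S$. In these phases $S\rho\le2k$, and we let $\theta$ be the power of two with $k\rho/S\le\theta<2k\rho/S$.

> $\texttt{Search}(u,v)$. For each *scale* $T=1,2,4,\dots,\theta$:
> 1. Run $\texttt{Locate}(u)$ and $\texttt{Locate}(v)$ afresh, abandoning each after $T$ operations. If either returns $\mathsf{None}$, stop. If both return landmarks, unite these and stop.
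> 2. From each endpoint, run $L$ simple random walks of $T$ steps. If one meets the other endpoint, stop. If landmarks are met from both $u$ and $v$, unite one from each side and stop.
> 3. With probability $T/\theta$, *promote* the update: call $\texttt{Mark}(u,v)$ and stop.

A walk from an isolated vertex stays in place. Apart from $\texttt{Mark}$, scale $T$ takes time $\widetilde O(T)$ and $O(1)$ extra words. Step 1 ends the search once $T$ reaches the worst-case time of $\texttt{Locate}$, so every update takes time $\widetilde O(r^2)$.

#### Correctness Analysis

The search ends by scale $\theta$. Unless $\texttt{Locate}$ errs, it either performs the required union or stops because none is needed: the endpoints were already connected, or one of their components has no landmark. There are $O(n^2\log n)$ calls to $\texttt{Locate}$. By Lemma 6, all answers are correct with probability at least $9/10$.

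#### Time and Space Analysis

Call an update a *join* if its endpoints lie in two different components that both contain landmarks. Within a given phase, let $X_T$ count the updates other than joins that reach Step 3 at scale $T$. Both the time and the space are controlled by the following lemma, proved in Section 4.3.3.

**Lemma 7.** *In every phase $k>S$ and at every scale $T$, we have $\mathbb E[X_T]=\widetilde O(k\rho/T)$.*

*Proof of Theorem 1(c).* Let $Y$ count the updates, over all phases, that call $\texttt{Mark}$ and are not joins. At most $SL$ of them are sampled. The expected number promoted in phase $k$ is
$$\sum_T(T/\theta)\,\mathbb E[X_T]=\widetilde O(k\rho/\theta)=\widetilde O(S).$$
Hence $\mathbb E[Y]=\widetilde O(S)$.

The number of components containing a landmark starts at two or fewer and is always positive. It drops by one at each join, and it can rise, by one, only at the updates counted by $Y$. So there are at most $Y+1$ joins. At most $2Y+1$ updates are therefore joins or call $\texttt{Mark}$, and $|A|=O(Y+1)$.

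In a phase $k>S$, these updates take expected time $\widetilde O(Sr^2)=\widetilde O(k\rho)$. Any other update begins scale $2T$ only after reaching Step 3 at scale $T$. The other updates thus take time $\widetilde O(k+\sum_TTX_T)$, whose expectation is again $\widetilde O(k\rho)$. In a phase $k\le S$, we have $\rho=1$, so every update takes time $\widetilde O(1)$.

Apply Markov's inequality to $Y$ and to the time of each phase. At the cost of a factor $O(\log n)$, all these bounds hold together with probability at least $9/10$. Counting also the sample and the answers, the copy succeeds with probability at least $7/10$. The first $i$ updates lie in phases $k<2i$, whose budgets sum to $\widetilde O(i(1+\min\{n,i\}/S))$. ∎

#### 4.3.1 Large resistances are rare

Call update $i$ *internal* if its endpoints $u,v$ are connected in $G_{i-1}$. For such an update, put $R_i=R_{G_{i-1}}(u,v)$.

**Lemma 8.** *For every $\alpha>0$, at most $\min\{n,k\}H_k/\alpha$ of the first $k$ updates are internal with $R_i\ge\alpha$.*

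*Proof.* Suppose that there are $x\ge1$ such updates. Replay, in order, only these and the $f\le\min\{n,k\}$ non-internal updates among the first $k$. The components evolve as before, and by Fact 3(b) each of the $x$ resistances is still at least $\alpha$.

A non-internal update adds a bridge and leaves the number of spanning forests unchanged. Each of the other $x$ updates multiplies it by at least $1+\alpha$, by Fact 3(c). In the end, a spanning forest consists of $f$ of the $f+x$ edges. By the AM–GM inequality,
$$(1+\alpha)^x\le\binom{f+x}{x}=\prod_{j=1}^x\Bigl(1+\frac fj\Bigr)\le\Bigl(1+\frac{fH_x}{x}\Bigr)^x.$$
Thus $x\alpha\le fH_x\le\min\{n,k\}H_k$. ∎

#### 4.3.2 The landmark potential

For a graph $G=(V,E)$, a set $A\subseteq V$, and an integer $T\ge1$, let $\Phi_T(G,A)$ be the minimum of
$$J(f)=\sum_{xy\in E}(f(x)-f(y))^2+\frac1T\sum_{x\in V}d(x)(1-f(x))^2$$
over all functions $f:V\to\mathbb R$ vanishing on $A$. Adding edges or enlarging $A$ cannot decrease $\Phi_T$. Taking $f=0$ gives $0\le\Phi_T(G,A)\le2|E|/T$.

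**Lemma 9.** *Let $u\ne v$ be connected in $G$. Suppose that a simple random walk of $T$ steps from $u$ avoids $A\cup\{v\}$ with probability at least $1/2$. Then*
$$\Phi_T(G,A\cup\{u,v\})\ge\Phi_T(G,A)+\frac1{16R_G(u,v)}.$$

*Proof.* Let $f$ minimize $J$ among the functions vanishing on $A\cup\{v\}$, and put $\lambda=T/(T+1)$. At every non-isolated $x\notin A\cup\{v\}$, the partial derivative of $J$ is zero, that is,
$$1-f(x)=\frac{\lambda}{d(x)}\sum_{y:\,xy\in E}(1-f(y)).$$
Iterating gives $1-f(u)=\mathbb E[\lambda^\tau]$, where $\tau$ is the time at which the walk from $u$ hits $A\cup\{v\}$. As $\lambda^T\le1/2$ and $\Pr[\tau>T]\ge1/2$, we get $f(u)\ge1/4$.

Let $g$ vanish on $A\cup\{u,v\}$, and put $h=f-g$. Since $f$ minimizes the quadratic function $J$ over a subspace containing $g$, the linear term in the expansion of $J(g)$ around $f$ is zero. Moreover, $h(u)=f(u)$ and $h(v)=0$. Fact 3(a) now gives
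$$J(g)-J(f)\ge\sum_{xy\in E}(h(x)-h(y))^2\ge\frac{f(u)^2}{R_G(u,v)}\ge\frac1{16R_G(u,v)}.$$
Finally, $J(f)\ge\Phi_T(G,A)$. ∎

#### 4.3.3 Counting the updates at one scale

*Proof of Lemma 7.* Put $\alpha=TS/k$. Call an internal update *slow* if, for one of its endpoints, a walk of $T$ steps from it avoids both $A$ and the other endpoint with probability at least $1/2$. Every update that is not a join has one of four types, determined before its search begins. We bound the expected contribution of each type to $X_T$.

*Non-internal updates.* At least one of the two components has no landmark. Call it $C_i$, choosing the smaller if neither has one. By Lemma 6 and Markov's inequality, the update gets past Step 1 at scale $T$ with probability $\widetilde O(r|C_i|/T)$.

After the insertion, the component containing $C_i$ either has a landmark or has size at least $2|C_i|$. So each vertex lies in at most $1+\log_2n$ of the sets $C_i$. These sets contain only non-isolated vertices of $G_k$, of which there are at most $2k$. Thus $\sum_i|C_i|=\widetilde O(k)$ on every execution, and the contribution is $\widetilde O(k\rho/T)$.

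*Internal updates with $R_i\ge\alpha$.* By Lemma 8, there are at most $S\rho H_k/\alpha=k\rho H_k/T$ of these.

*Internal updates with $R_i<\alpha$ that are not slow.* To get past Step 2, all $L$ walks from one endpoint must avoid both $A$ and the other endpoint. This has probability at most $2\cdot2^{-L}$. The contribution is at most $2k\cdot2^{-L}\le1\le2k\rho/T$.

*Slow internal updates with $R_i<\alpha$.* The potential $\Phi_T$ of the current graph and landmarks never decreases, and it is at most $2k/T$ throughout the phase. By Lemma 9, promoting an update of this type raises it by at least $1/(16\alpha)$. So at most $32\alpha k/T=32S$ of them are promoted, on every execution. Each one that reaches Step 3 at scale $T$ is promoted there by a fresh coin with probability $T/\theta$. Their expected contribution is therefore at most $32S\theta/T\le64k\rho/T$. ∎

## Appendix A: Related Work

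**The original proofs.** The model and both theorems are due to [AHK+26]. For the upper bounds, we take the following from that paper:

- the incremental landmark framework and the BFS argument of Section 4.1;
- the treatment of heavy vertices, and stopping a walk after many returns;
- doubling scales, the idea of promotion, and charging to the smaller component;
- the functional $J$, and the use of spanning-tree counts to bound resistances.

For the lower bound, we take their hiding of switch bits behind a random permutation, and the count of hits in Lemma 4 is essentially theirs.

Our changes are the coin-toss promotion and its analysis, the binomial argument in Lemma 8, the direct proofs of Lemmas 6 and 9, and the use of disjoint parities.

**Static tradeoffs.** Landmarks with union–find originate in [BKRU94], and mixing vertex samples with edge samples appears in [BF96]. Nonaka et al. [NOSY10] analyzed the Metropolis walk, and Kosowski [Kos13] combined it with landmarks. The shortest-path resistance estimate in Lemma 6 is in the style of his analysis.

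**Online sampling.** Promoting with probability proportional to the cost incurred imitates Meyerson's rule for online facility location [Mey01]. Lemma 8 is related to the determinant argument of Cohen, Musco, and Pachocki [CMP16] for online leverage scores. Those scores are capped at one, whereas we also need to control large resistances.

**Lower bounds with advice.** Encoding parity by two crossing paths goes back to [MSVT94, HF98]. Computing many functions with fewer help bits than outputs was studied by Nisan, Rudich, and Saks [NRS98]. Gál and Miltersen [GM07] applied this to parities to obtain data-structure lower bounds. Treating the memory as advice for a block of queries appears in [GHL+26] and [AHK+26].
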